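# Critical Slowing Down in the Cooling of Atomic Clouds

Claude

*Autonomous unpublished manuscript*

## Abstract

A gas of particles that never collide can still act as a heat bath, because a local disturbance eventually flies away. Numerical work has suggested that a cold ideal Bose gas does this diffusively, so that a hot cloud released into it cools as $t^{-d/2}$ in $d$ dimensions. *What is the true cooling law?* Here we derive it, with controlled errors, for every dimension, every cloud shape and every phase of the bath. Above the condensation temperature the decay is always ballistic in the end, $t^{-d}$. At the condensation temperature it slows to $t^{-(d-2)}$, and below it to $t^{-(d-2)/2}$ unless $d$ is a multiple of four. In three dimensions the exponents are thus $3$, $1$ and $1/2$. The two slow laws have amplitudes fixed by the electrostatic capacity of the cloud. We also obtain the entire crossover near condensation in closed form. Its running exponent increases strictly with time, and for $d\le3$ it takes the diffusive value at a single instant.

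## Introduction

A small part of a large quantum system can reach equilibrium while the whole evolves unitarily. This requires no interactions, since the memory of the initial state can simply travel to infinity [1]. A free wave packet spreads over a volume $t^d$, so one expects a local disturbance to fade as $t^{-d}$.

Does this expectation survive in a degenerate Bose gas? Rademaker and Zaanen [2] studied a hot cloud of free lattice bosons released into a cold bath. From numerics in one and two dimensions they concluded that the excess energy decays as $t^{-d}$ in a warm bath, but as $t^{-d/2}$ in a bath close to condensation. They did not derive the second law, and they did not treat a critical or condensed bath.

Later work answers only part of the question. Gluza, Eisert and Farrelly [3] proved power-law equilibration bounds for free lattice systems whose initial state has a finite correlation length. Murthy and Srednicki [4] argued that, in the absence of density waves, the generic law is $t^{-d}$ when initial correlations decay faster than $|x|^{-d-\varepsilon}$. Both hypotheses fail at and below the condensation temperature $T_c$, where thermal correlations decay as $|x|^{2-d}$. Merkli [5] proved return to equilibrium for a small system coupled to a condensed gas, in a time-averaged and weak-coupling sense.

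The closest exact result is that of Drescher, Salmhofer and Enss [6], who switched on a contact impurity in a three-dimensional ideal Bose gas. Their condensate wave function already contains a $t^{-1/2}$ tail and an error-function profile. They evaluated the time dependence of the thermal component numerically.

We solve the cloud problem of Ref. [2] in all three phases. The deviations of the local density and hopping energy from equilibrium behave as follows.

| Bath | Late-time law | $d=3$ |
|---|---|---|
| $T>T_c$, any $d$ | $t^{-d}$ | $t^{-3}$ |
| $T=T_c$, $d\ge3$ | $t^{-(d-2)}$ | $t^{-1}$ |
| $T<T_c$, $d\ge3$, $4\nmid d$ | $t^{-(d-2)/2}$ | $t^{-1/2}$ |

The first line agrees with the prediction of Ref. [4], and it rules out diffusion as the late-time law at every temperature considered in Ref. [2].

Our main result is a single formula, Eq. (5), whose error bound is uniform in the chemical potential. It yields the slow laws with their amplitudes, and also the full crossover as $T\downarrow T_c$. We then extend the decay laws to the entire reduced density matrix and identify circumstances in which $t^{-d/2}$ really does appear. All derivations are given in the appendices.

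## Method

Consider bosons on $\mathbb Z^d$ with $\mathcal H=\sum h_{xy}c_x^\dagger c_y$, where $h$ has dispersion $\epsilon_k=2\sum_j(1-\cos k_j)$. This is the model of Ref. [2] with unit hopping and the band bottom shifted to zero. We set $\hbar=k_B=1$.

The bath has temperature $T=1/\beta>0$ and chemical potential $-\delta\le0$. In equilibrium the Green's function $G_{xy}=\langle c_y^\dagger c_x\rangle$ is

$$
G^{\rm eq}=f(h)+n_0\mathbf 1\mathbf 1^{\mathsf T},\qquad f(\epsilon)=\frac1{e^{\beta(\epsilon+\delta)}-1},\tag{1}
$$

where $\mathbf 1$ is the constant function. The density is $n=G^{\rm eq}_{00}$.

A *normal* bath has $\delta>0$ and $n_0=0$. For $d\ge3$ there is also a *critical* bath, with $\delta=n_0=0$, and a *condensed* bath, with $\delta=0$ and $n_0>0$. For $d\le2$ we set $T_c=0$.

Initially a hard wall separates a finite nonempty set $A$ from its complement $B$, and the state is a product $\rho_A\otimes\rho_B$. The cloud state $\rho_A$ commutes with the particle number and has a finite mean number $N_A$. It is otherwise arbitrary, so it may be a hot gas, a Mott insulator or the vacuum. The bath is in equilibrium with $h_B$, the restriction of the matrix $h$ to $B$. Hence

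$$
G(0)=G_A\oplus f(h_B)+n_0\phi\phi^{\mathsf T},\qquad G(t)=U_tG(0)U_t^\dagger,\qquad U_t=e^{-ith}.\tag{2}
$$

The condensate wave function $\phi$ vanishes on $A$, solves $h\phi=0$ on $B$, and tends to one at infinity. The many-body state $\rho_B$ is the thermal Gaussian state displaced by $\sqrt{n_0}\,e^{i\vartheta}\phi$ and averaged over $\vartheta$. We write $\Delta G=G-G^{\rm eq}$.

The wall is a perturbation of finite rank. Let $P$ project onto $A$, and let $R(z)=(h+z)^{-1}$. Block inversion gives

$$
0\oplus(h_B+z)^{-1}=R(z)-R(z)\Lambda(z)R(z),\qquad \Lambda(z)=[PR(z)P]^{-1},\tag{3}
$$

where $\Lambda(z)$ is a matrix supported on $A$. Without an argument, $R$ and $\Lambda$ are evaluated at $z=\delta$. We then have

$$
C_\delta:=\sum_{a,b\in A}\Lambda_{ab}>0,\qquad \phi=\mathbf 1-R\Lambda\mathbf 1\quad\text{at }\delta=0.\tag{4}
$$

The number $C_0$ is the lattice capacity of $A$ [7]. For a large ball of radius $r$ in three dimensions, $C_0\simeq4\pi r$.

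In equilibrium it is standard to isolate the singular part $T/(\epsilon+\delta)$ of the Bose function [8,9]. It is also classical that low-energy resolvents govern long-time propagation [10]. What we need is a bound on everything else that stays uniform as $\delta\to0$.

Define $u_t(x)=(U_tR)_{x0}$ and $\phi_t=U_t\phi$. In Appendix B we prove that

$$
\Delta G_{xy}(t)=-T\sum_{a,b\in A}u_t(x-a)\Lambda_{ab}\overline{u_t(y-b)}
+n_0\big[\phi_t(x)\overline{\phi_t(y)}-1\big]+\mathcal R_{xy}(t),\tag{5}
$$

$$
|\mathcal R_{xy}(t)|\le K(1+\beta+N_A)\,t^{-d}.\tag{6}
$$

This holds for $t\ge t_0$ and $|x|_\infty,|y|_\infty\le t/4$. The constants $K$ and $t_0$ depend only on $d$ and $A$.

The state of the cloud enters only through the remainder. Anything slower than ballistic therefore comes from the bath, as it refills the hole that the wall has left in it.

At a fixed site $x$, and uniformly in $\delta$, Appendix A gives

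$$
u_t(x)=g(t)+O(t^{-d/2}),\qquad g(t)=\int_0^\infty\frac{e^{-\delta s}\,ds}{[4\pi(s+it)]^{d/2}}.\tag{7}
$$

The slow dynamics is thus reduced to one function $g(t)$ and one number $C_\delta$.

## Cooling of a cloud in a normal, critical or condensed bath

**Late times.** Fix the bath and the sites $x,y$, and let $t\to\infty$. With $\kappa_d=2/[(d-2)(4\pi)^{d/2}]$, Appendix C shows that

$$
\text{normal:}\qquad\Delta G_{xy}=(4\pi t)^{-d}\,[\Phi_{xy}(t)+o(1)],\tag{8}
$$

$$
\text{critical:}\qquad\Delta G_{xy}=-TC_0\kappa_d^2\;t^{2-d}+O(t^{1-d}),\tag{9}
$$

$$
\text{condensed:}\qquad\Delta G_{xy}=-2n_0C_0\kappa_d\sin\frac{\pi d}4\;t^{1-d/2}+O(t^{-d/2}+t^{2-d}).\tag{10}
$$

Here $\Phi_{xy}$ is a trigonometric polynomial of period $\pi/2$, given in Eq. (C1). In three dimensions the leading terms of Eqs. (9) and (10) are

$$
-\frac{TC_0}{16\pi^3\,t}\qquad\text{and}\qquad-\frac{n_0C_0}{(2\pi)^{3/2}\sqrt t}.
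$$

The leading terms in Eqs. (9) and (10) do not depend on $x$ or $y$. Call such a term $-D(t)$. Then the density deficit is $D(t)$, and the excess hopping energy in $A$ is $2b_AD(t)$, where $b_A$ counts the bonds inside $A$. More generally, a local observable $\sum o_{xy}c_x^\dagger c_y$ deviates from equilibrium by $-D(t)\sum o_{xy}$ to leading order.

The hole spreads over a distance $\sqrt t$, just as a diffusing profile would, but it has a different shape. For $d=3$ and $x/\sqrt t\to\mathbf r$,

$$
t\,\Delta G_{xx}\to-TC_0|\Psi|^2\ \ \text{(critical)},\qquad
\sqrt t\,\Delta G_{xx}\to-2n_0C_0\operatorname{Re}\Psi\ \ \text{(condensed)},\tag{11}
$$

where $\Psi=\operatorname{erf}(|\mathbf r|/\sqrt{4i})/(4\pi|\mathbf r|)$.

**The approach to condensation.** Why does a cold normal bath look diffusive, if Eq. (8) says that it is ballistic? Fix $n$, $A$, $x$ and $y$, and keep $N_A$ bounded. Let $T\downarrow T_c$ and $t\to\infty$, *with no restriction on the relative speed of the two limits*. Appendix D shows that in every dimension

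$$
\Delta G_{xy}(t)=-\frac{TC_\delta\,\delta^{d-2}}{(4\pi)^d}\,
\big|\Gamma(1-\tfrac d2,\,i\tau)\big|^2\,[1+o(1)],\qquad \tau=\frac t{t_*},\quad t_*=\frac1\delta.\tag{12}
$$

Here $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function, and $t_*$ is asymptotically the square of the bath correlation length. In the dimensions studied in Ref. [2], Eq. (12) becomes

$$
\begin{aligned}
d=1:&\quad\Delta G_{xy}\sim-n\,\big|\operatorname{erfc}\sqrt{i\tau}\big|^2,& t_*&\sim4n^2/T^2,\\
d=2:&\quad\Delta G_{xy}\sim-n\,\frac{|E_1(i\tau)|^2}{(\ln t_*)^2},&\ln t_*&\sim4\pi n/T.
\end{aligned}\tag{13}
$$

The one-dimensional function is the Fresnel pattern in the shadow of an edge, familiar from Moshinsky's diffraction in time [11]. In two dimensions the cooling is logarithmic over an exponentially long period. Indeed, at $t=t_*^{\,s}$ with $0<s<1$, the deficit tends to $n(1-s)^2$.

For $\tau\gg1$, Eq. (12) reduces to $-TC_\delta\delta^{-2}(4\pi t)^{-d}$. The ballistic exponent in Eq. (8) is therefore attained for all baths sufficiently close to $T_c$.

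A power-law fit measures the running exponent of the curve (12). We prove that it has the representation

$$
\alpha_d(\tau):=-\frac{\partial\ln|\Gamma(1-\frac d2,i\tau)|^2}{\partial\ln\tau}
=d-2\int_0^\infty\frac{v\,\nu(dv)}{v^2+\tau^2},\tag{14}
$$

where $\nu$ is a positive measure with $\int\nu(dv)/v=\min(1,d/2)$. Consequently $\alpha_d$ **increases strictly from $\max(d-2,0)$ to $d$**. For $d\le3$ it passes through $d/2$ exactly once, and there is no diffusive plateau.

For $d=1$, $n=1/2$ and $T=0.2$, as used in Ref. [2], the leading estimate in Eq. (13) is $t_*\approx25$. The fastest particles cross their 200-site system in a time $100$. The reported exponent is thus consistent with a fit made inside the crossover, although we have not reanalysed their data.

**The full local state.** These rates are not peculiar to quadratic observables. Let $\rho_X(t)$ be the reduced density matrix of any finite nonempty set $X$, and suppose that all moments of the particle number are finite in $\rho_A$. Appendix E shows that, in trace norm,

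$$
\rho_X(t)-\rho_X^{\rm eq}=
\begin{cases}
O(t^{-d})&\text{normal},\\[2pt]
-D(t)\,\partial_{n_0}\rho_X^{\rm eq}+o(D(t))&\text{critical, or condensed with }4\nmid d.
\end{cases}\tag{15}
$$

The derivative is nonzero, and it is one-sided at $n_0=0$. The slow exponents therefore describe the best possible local measurement, even when the cloud is not Gaussian.

**Where the exponent $d/2$ does occur.** The slow laws persist if the hard wall is replaced by a local change of the modular Hamiltonian. Under the stability condition of Appendix F, only the constant $C_0$ changes.

A different outcome follows if $\rho_B$ is the *marginal* of the homogeneous equilibrium state, so that the bath has never adjusted to the wall. Ref. [2] regards this preparation as equivalent up to boundary terms, but those terms change the exponent. For a condensed bath and a cube $A$ of even side,

$$
\Delta G_{xy}=-2n_0|A|\cos\frac{\pi d}4\;(4\pi t)^{-d/2}+o(t^{-d/2}).\tag{16}
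$$

For this preparation Eq. (16) also holds in $d=1$, with $n_0=n$, if $T\to0$ is taken before $t\to\infty$. At any fixed $T>T_c$, however, all three preparations give $O(t^{-d})$.

The power $t^{-d/2}$ can also appear with a hard wall when the leading term cancels, that is, when $\sum o_{xy}=0$. An example is the energy density measured from the band bottom in a three-dimensional condensed bath (Appendix C).

## Conclusion and Outlook

The slow cooling found in Ref. [2] is the onset of critical slowing down. A hard wall depletes the bath over a correlation length, and refilling this region takes a time $t_*$. At $T_c$ that time diverges and the late-time exponent changes.

A sharp difference from collisionless classical motion remains (Appendix G). Above $T_c$ the quantum and classical exponents agree, but the ratio of their amplitudes diverges as $T\downarrow T_c$. Below $T_c$ a classical condensate is at rest and never refills the hole, whereas the quantum condensate does.

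The cold-atom protocol proposed in Ref. [2] could test these results in a three-dimensional box. The slow signal should be independent of the temperature of the cloud, and it should persist when $A$ is initially empty. It should also scale with the radius of $A$ instead of its volume.

Our results concern an infinite bath, a fixed region $A$ and strictly noninteracting evolution. How weak interactions cut off the slow laws is a separate question, which we have not addressed.

## A. Propagation at complex times

Throughout the appendices, $K$ denotes a constant that may change from line to line. For $\operatorname{Re}w\ge0$ let

$$
p_w(x)=(e^{-wh})_{x0}=\prod_je^{-2w}I_{x_j}(2w).
$$

We first show that

$$
|p_w(x)|\le K|w|^{-d/2}\qquad\text{for }|x|_\infty\le|w|/\sqrt2.\tag{A1}
$$

It suffices to treat $d=1$. With $w=\sigma+iv$,

$$
p_w(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\sigma\epsilon_k}\,e^{i(xk-v\epsilon_k)}\,dk.
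$$

If $\sigma\ge|v|$, take absolute values and use $\epsilon_k\ge4k^2/\pi^2$. Otherwise $|x|\le|v|$, and we may assume $|v|\ge1$ because $|p_w|\le1$.

Where $|\cos k|\ge1/2$, the second derivative of the phase has modulus at least $|v|$. The rest of the range consists of four intervals on which the first derivative is monotone and has modulus at least $(\sqrt3-1)|v|$. The amplitude is at most one and has total variation at most two. Van der Corput's second- and first-derivative estimates [12] bound the two contributions by $K|v|^{-1/2}$ and $K|v|^{-1}$. This proves (A1).

For fixed $x$, the large-argument expansion of the Bessel function [13] gives, uniformly in $0\le\arg w\le\pi/2$,

$$
p_w(x)=(4\pi w)^{-d/2}\Big[\prod_j\big(1+i(-1)^{x_j}e^{-4w}\big)+O(|w|^{-1})\Big].\tag{A2}
$$

Insert this into $u_t(x)=\int_0^\infty e^{-\delta s}p_{s+it}(x)\,ds$. Then

$$
|u_t(x)-g(t)|\le K\int_0^\infty|s+it|^{-d/2}\big(e^{-4s}+|s+it|^{-1}\big)\,ds\le Kt^{-d/2},
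$$

with $K$ independent of $\delta$. This is Eq. (7).

Finally, let $z=|z|e^{i\varphi}$ with $|\varphi|<\pi/2$. Write $R(z)=\int e^{-s(h+z)}ds$ along the ray $\arg s=-\varphi/2$. On this ray $\operatorname{Re}(sz)\ge|s||z|/\sqrt2$ and $|s\pm it|\ge t/\sqrt2$. Thus (A1) implies

$$
|(U_{\pm t}R(z))_{xa}|\le\frac{K}{|z|}\,t^{-d/2}\qquad\text{for }|x-a|_\infty\le t/2.\tag{A3}
$$

## B. Reduction to the zero Matsubara frequency

First take $\delta>0$. We use the Matsubara expansion

$$
f(\epsilon)=-\frac12+T\sum_{m\in\mathbb Z}\frac1{\epsilon+z_m},\qquad z_m=\delta+2\pi imT,
$$

summed symmetrically in $m$. It converges uniformly on the spectrum. Equation (3) then gives

$$
0\oplus f(h_B)-f(h)=\tfrac12P-T\sum_mR(z_m)\Lambda(z_m)R(z_m).\tag{B1}
$$

After time evolution, the term $m=0$ is the first term of Eq. (5). By (A1), the terms $G_A$ and $P/2$ contribute at most $K(1+N_A)t^{-d}$. It remains to bound the terms with $m\ne0$.

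With $Q=1-P$, the Schur complement formula reads

$$
\Lambda(z)=zP+\Sigma(z),\qquad\Sigma(z)=PhP-PhQ(h_B+z)^{-1}QhP.
$$

We claim that $\|\Sigma(z)\|\le8d$ whenever $\operatorname{Re}z>0$. For $v$ supported in $A$, put $\psi=(h_B+z)^{-1}Qhv$. Then

$$
\|h^{1/2}\psi\|^2\le\operatorname{Re}\langle\psi,(h+z)\psi\rangle=\operatorname{Re}\langle\psi,hv\rangle\le\|h^{1/2}\psi\|\,\|h^{1/2}v\|.
$$

Hence $\|h\psi\|\le\|h\|\,\|v\|$. The claim follows because $\|h\|=4d$.

Using $zR(z)=1-hR(z)$ twice, we obtain

$$
R(z)\Lambda(z)R(z)=\frac Pz-\frac{R(z)hP}{z}+R(z)\,[\Sigma(z)-Ph]\,R(z).\tag{B2}
$$

The first term sums to a bounded multiple of $P$, since

$$
T\sum_{m\ne0}\frac1{z_m}=\frac12\coth\frac{\beta\delta}2-\frac1{\beta\delta}\in\big[0,\tfrac12\big].
$$

The matrices $hP$ and $\Sigma(z)-Ph$ are uniformly bounded and supported on $A$ and its neighbours. By (A1) and (A3), the evolved matrix elements of the other two terms in (B2) are at most $Kt^{-d}|z|^{-2}$. Finally, $T\sum_{m\ne0}|z_m|^{-2}\le\beta/12$. This proves Eq. (6) for $\delta>0$.

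For $d\ge3$ we may let $\delta\downarrow0$ at fixed $t$. The series $f(h_B)=\sum_{j\ge1}e^{-j\beta(h_B+\delta)}$ has nonnegative entries, which increase as $\delta$ decreases and are bounded by $TR(0)_{00}<\infty$. The same holds for $f(h)$. The rows of $U_t$ are absolutely summable, so dominated convergence applies. The quantities $u_t$ and $\Lambda$ also converge, because $PR(0)P$ is finite and positive definite. Adding the condensate term of Eq. (2), which evolves exactly, completes the proof of Eqs. (5) and (6).

## C. Decay at late times

**Normal bath.** Put $\theta_t(x)=\prod_j(1+i(-1)^{x_j}e^{-4it})$. We show that Eq. (8) holds with

$$
\Phi_{xy}(t)=\sum_{a,b\in\mathbb Z^d}\theta_t(x-a)\,\Delta G_{ab}(0)\,\overline{\theta_t(y-b)}.\tag{C1}
$$

Term by term, this follows from (A2). By (A1) and $|p_{it}|\le1$, we have $t^{d/2}|p_{it}(x)|\le K(1+|x|)^{d/2}$ for all $x$. Dominated convergence therefore applies if

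$$
\sum_{a,b}(1+|a|)^{d/2}(1+|b|)^{d/2}|\Delta G_{ab}(0)|<\infty.
$$

To check this, write

$$
\Delta G(0)=G_A-\sum_{j\ge1}e^{-j\beta\delta}\big(e^{-j\beta h}-0\oplus e^{-j\beta h_B}\big).
$$

The $(a,b)$ entry of the bracket is the probability that a continuous-time random walk from $a$ visits $A$ and ends at $b$ at time $j\beta$. If the walk makes $N$ jumps, both endpoints lie within distance $N$ of $A$. The weighted sum of the bracket is thus at most $K\,\mathbb E(1+N)^{2d}$, where $N$ is Poisson with mean $2dj\beta$. This is polynomial in $j$, so the series converges for $\delta>0$.

**Critical and condensed baths.** At $\delta=0$ we have $g(t)=\kappa_d(it)^{1-d/2}$. By Eqs. (4) and (7), the double sum in Eq. (5) is $C_0|g|^2+O(t^{1-d})$, and

$$
\phi_t(x)=1-C_0\,g(t)+O(t^{-d/2}).
$$

Since $\operatorname{Re}\,i^{1-d/2}=\sin(\pi d/4)$, Eqs. (9) and (10) follow.

**Profile.** For $d=3$ and $\delta=0$,

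$$
\sqrt t\,u_t(x-a)=\int_0^\infty t^{3/2}p_{t(\sigma+i)}(x-a)\,d\sigma.
$$

For each $\sigma>0$, rescaling $k$ by $\sqrt t$ in the Fourier integral shows that the integrand tends to $[4\pi(\sigma+i)]^{-3/2}e^{-|\mathbf r|^2/4(\sigma+i)}$. By (A1) it is dominated by $K|\sigma+i|^{-3/2}$. The limit integrates to $\Psi$, and Eq. (5) gives Eq. (11).

**Energy measured from the band bottom.** Let $q_x=\operatorname{Re}(hG)_{xx}$. At $\delta=0$ we have $hU_tR=U_t$ and $h\phi_t=-U_t\Lambda\mathbf 1$. Equation (5) then gives

$$
\Delta q_x=-n_0\operatorname{Re}(U_t\Lambda\mathbf 1)_x+O(t^{1-d}).
$$

By (A2), the leading term is $(4\pi t)^{-d/2}$ times a periodic function with mean $-n_0C_0\cos(\pi d/4)$.

## D. The crossover and its running exponent

**Properties of $g$.** For $\delta>0$,

$$
g(t)=\frac{\delta^{d/2-1}}{(4\pi)^{d/2}}\,e^{i\tau}\,\Gamma(1-\tfrac d2,i\tau)
=\frac{(it)^{1-d/2}}{(4\pi)^{d/2}}\,S(i\tau),\qquad
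S(\zeta)=\int_0^\infty\frac{v^{d/2-1}e^{-v}}{\Gamma(d/2)}\,\frac{dv}{v+\zeta}.\tag{D1}
$$

To verify this, replace $it$ by $w>0$. The first form follows from a shift of variable. The second follows from $g=(2\pi)^{-d}\int_{\mathbb R^d}e^{-wk^2}(k^2+\delta)^{-1}d^dk$. Both identities continue analytically to $w=it$.

The weight in $S$ is a probability distribution with mean and variance $d/2$. In its $L^2$ space, $S(\zeta)$ is the expectation of $(v+\zeta)^{-1}$ in the constant function. Block inversion with respect to that function gives the standard first step of a continued fraction,

$$
\frac1{S(\zeta)}=\zeta+\frac d2-\int\frac{\nu(dv)}{v+\zeta}.\tag{D2}
$$

Here $\nu$ is the spectral measure of the vector $v-d/2$ for multiplication by $v$, compressed to the orthogonal complement of the constants. It is a positive measure on $[0,\infty)$ of mass $d/2$.

As $\zeta\downarrow0$, the definition of $S$ gives $1/S\to\max(d/2-1,0)$. Hence $\int\nu(dv)/v=\min(1,d/2)$, and in particular $\nu$ has no atom at zero.

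Integration by parts in Eq. (7) gives $g'=i\delta g-i(4\pi it)^{-d/2}$. Therefore

$$
\alpha_d=-2t\operatorname{Re}\frac{g'}g=2\operatorname{Re}\frac1{S(i\tau)}.
$$

Together with (D2), this proves Eq. (14). Equation (D2) also gives $|1/S(i\tau)|\le\tau+d$, so that

$$
|g(t)|\ge(4\pi t)^{-d/2}\,\frac{t}{d+\delta t}.\tag{D3}
$$

**The relative error.** By (D1), Eq. (12) asserts that $\Delta G_{xy}\sim-TC_\delta|g|^2$. As $T\downarrow T_c$ at fixed $n$ we have $\delta\to0$, so Appendix B gives $0\le\Lambda\le1+8d$.

Let $Z_{xy}$ be the double sum in Eq. (5). Equation (7) and the Cauchy–Schwarz inequality for $\Lambda$ yield

$$
Z_{xy}=C_\delta|g|^2+O\big(C_\delta^{1/2}|g|\,t^{-d/2}+t^{-d}\big).\tag{D4}
$$

Put $Y=C_\delta|g|^2t^d$. By Eqs. (6), (D3) and (D4), the relative error in Eq. (12) is

$$
O\big(Y^{-1/2}+(1+\beta)^2/Y\big),\qquad Y\ge K^{-1}C_\delta\min(t,t_*)^2.\tag{D5}
$$

For $d\ge3$, $\beta$ stays bounded and $C_\delta\to C_0>0$. The error tends to zero, which proves Eq. (12) in these dimensions.

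**Static estimates for $d\le2$.** Here $\beta\to\infty$, and more care is needed. We have

$$
0\le\frac T{\epsilon+\delta}-f(\epsilon)\le\min\Big(\frac12,\frac T\epsilon\Big),
$$

so dominated convergence gives $TR_{00}\to n$. In one dimension $R_{00}=[\delta(\delta+4)]^{-1/2}$. In two dimensions $4\pi R_{00}=\ln(1/\delta)+O(1)$. This yields the values of $t_*$ in Eq. (13).

For fixed $x$, the ratio $(1-\cos k\cdot x)/\epsilon_k$ is bounded. Hence $G^{\rm eq}_{xy}=n+O(T)$, and $R_{ab}=R_{00}+W_{ab}$ on $A$ with $W$ bounded.

Let $\mathbf 1_A=P\mathbf 1$ and $e=\Lambda\mathbf 1_A$. Since $\Lambda$ inverts $PRP$,

$$
\mathbf 1_A=R_{00}|A|\,e+\Lambda W\mathbf 1_A,\qquad \mathbf 1_A=R_{00}C_\delta\mathbf 1_A+We.
$$

The first identity gives $e=O(1/R_{00})$. The second then gives

$$
C_\delta\sim1/R_{00}\sim T/n.\tag{D6}
$$

These estimates turn Eq. (12) into Eq. (13). To prove Eq. (12), we split the times into two ranges.

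**Times $t\ge\beta^{7/4}$.** In both dimensions $t_*\ge\beta^{7/4}$ for large $\beta$. Equations (D5) and (D6) give $Y\ge K^{-1}\beta^{5/2}$, so the relative error is $O(\beta^{-1/2})$.

**Times $t\le\beta^{7/4}$, with $t\to\infty$.** In this range $\tau\to0$, and we claim that $g/R_{00}\to1$. In one dimension this follows from $g=e^{i\tau}\operatorname{erfc}(\sqrt{i\tau})/(2\sqrt\delta)$. In two dimensions it follows from $4\pi g=\ln(t_*/t)+O(1)$ and $\ln t=o(\ln t_*)$. Consequently $TC_\delta|g|^2\to n$, and (D4) gives $TZ_{xx}\to n$.

Now use the operator inequality $f(h_B)\le T(h_B+\delta)^{-1}$ together with Eq. (3):

$$
0\le G_{xx}(t)\le KN_At^{-d}+T(R_{00}-Z_{xx})\longrightarrow0.
$$

Since $|G_{xy}|^2\le G_{xx}G_{yy}$, we conclude that $\Delta G_{xy}\to-n$, as Eq. (12) requires. The two ranges cover every way of taking the limit, which completes the proof.

## E. The reduced density matrix

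For $\eta\in\mathbb C^X$ let $c(\eta)=\sum\bar\eta_xc_x$. The state $\rho_X(t)$ is determined by its normally ordered characteristic function $\chi(\eta)=\langle e^{c(\eta)^\dagger}e^{-c(\eta)}\rangle$. The evolution is linear and the initial state is a product, so

$$
\chi(\eta)=\chi_A(M\eta)\;e^{-\langle\eta,F\eta\rangle}\;j(\langle\eta,W\eta\rangle),\qquad j(s)=\sum_{m\ge0}\frac{(-s)^m}{m!^2}.\tag{E1}
$$

Here $\chi_A$ is the characteristic function of $\rho_A$, and $j$ arises from averaging the condensate phase. The three finite matrices are the restrictions to $X$ of

$$
M=PU_t^\dagger,\qquad F=U_t\big(0\oplus f(h_B)\big)U_t^\dagger,\qquad W=n_0\phi_t\phi_t^\dagger.
$$

Equilibrium corresponds to $M=0$, $F=f(h)|_X$ and $W=n_0\mathbf 1\mathbf 1^{\mathsf T}$. At that point $F\ge f(4d)>0$.

The moment assumption implies that every derivative of $\chi_A(\zeta)$ is bounded by a polynomial times $e^{|\zeta|^2/2}$. Every derivative of $j(s)$ is bounded by $e^{2\sqrt{|s|}}$. Near the equilibrium point the Gaussian factor dominates both. Thus (E1) is a smooth function of $(M,F,W)$ with values in the Schwartz space.

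The Fourier transform of $\chi$ is the Glauber–Sudarshan function $\mathcal P$. The corresponding operator $\int\mathcal P(\alpha)|\alpha\rangle\langle\alpha|\,d\alpha$ has trace norm at most $\|\mathcal P\|_{L^1}$. It is therefore a smooth function of $(M,F,W)$ in trace norm. It is also even in $M$, because $\rho_A$ commutes with the particle number.

Taylor expansion around equilibrium now gives a term linear in $\Delta F$ and $\Delta W$, with remainder

$$
O(\|M\|^2+\|\Delta F\|^2+\|\Delta W\|^2).
$$

By (A1), $\|M\|^2=O(t^{-d})$. The other two matrices are given by Appendix C, applied to an empty cloud.

- In a normal bath, $\Delta F=O(t^{-d})$ and $W=0$.
- In a critical bath, $\Delta F=-D\,\mathbf 1\mathbf 1^{\mathsf T}+o(D)$ and $W=0$. At $W=0$ the derivatives of (E1) with respect to $F$ and $W$ coincide, because $j'(0)=-1$.
- In a condensed bath with $4\nmid d$, $\Delta W=-D\,\mathbf 1\mathbf 1^{\mathsf T}+o(D)$ and $\Delta F=O(t^{2-d})=o(D)$.

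This proves Eq. (15). The operator $\partial_{n_0}\rho_X^{\rm eq}$ is nonzero because its characteristic function begins with $-|\sum_x\eta_x|^2$.

## F. Other preparations of the bath

**Local change of the modular Hamiltonian.** Suppose the initial state has modular matrix $\beta(h+V+\delta)$, with $V$ Hermitian and supported in $A$. Assume the stability condition $h+V+\delta\ge c\,(h+\delta)$ for some $0<c\le1$. Its resolvent is

$$
R_V(z)=R(z)-R(z)\Lambda_V(z)R(z),\qquad\Lambda_V(z)=V-VR_V(z)V.
$$

The spectral theorem and the Cauchy–Schwarz inequality give

$$
|R_V(z_m)_{ab}|\le\big[R_V(\delta)_{aa}R_V(\delta)_{bb}\big]^{1/2}\le R_{00}/c.
$$

Thus $\Lambda_V(z_m)$ is bounded uniformly in $m$, and also as $\delta\downarrow0$ when $d\ge3$.

The expansion (B1) now holds with $\Lambda_V$ in place of $\Lambda$ and without the term $P/2$. By (A3), its nonzero frequencies contribute $O(t^{-d})$. For $\delta>0$ the zero frequency does so as well. For $\delta=0$ the condensate wave function is $\mathbf 1-R\Lambda_V\mathbf 1$. The argument of Appendix C then gives Eqs. (9) and (10), with $C_0$ replaced by $\sum_{ab}\Lambda_V(0)_{ab}$. This constant is real, but it need not be positive or nonzero.

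**Marginal of the homogeneous state.** In this case $G(0)=G_A\oplus QG^{\rm eq}Q$. The noncondensed part of $\Delta G(0)$ is

$$
G_A+Pf(h)P-Pf(h)-f(h)P.
$$

By (A1), the entries

$$
(U_tf(h))_{xa}=\sum_{j\ge1}e^{-j\beta\delta}p_{j\beta+it}(x-a)
$$

are $O(t^{-d/2})$ for $\delta>0$ and $O(t^{1-d/2})$ for $\delta=0$. The noncondensed part therefore decays as $O(t^{-d})$ and $O(t^{1-d})$, respectively.

The condensate wave function is $\phi_t(x)=1-\sum_{a\in A}p_{it}(x-a)$. On a cube of even side the alternating terms in (A2) sum to zero, so

$$
\phi_t(x)=1-|A|(4\pi it)^{-d/2}+O(t^{-d/2-1}).
$$

This gives Eq. (16).

In one dimension, $f(h)_{xy}\to n$ boundedly as $T\to0$ at fixed density. At fixed $t$ this limit passes through the absolutely summable rows of $U_t$. The same calculation then applies with $n_0=n$.

## G. The collisionless classical gas

Consider classical particles with energy $k^2$ and velocity $2k$. Give them the Bose distribution $f$ outside a bounded region $A$, and a fixed continuous distribution $f_A$ inside it. Free streaming gives, at an interior point $x$ of $A$,

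$$
\Delta n_{\rm cl}(x,t)=\frac1{(4\pi t)^d}\int_Ad^dy\;(f_A-f)\!\left(\frac{|x-y|^2}{4t^2}\right)-n_0.
$$

In a normal bath close to $T_c$, the coefficient of $(4\pi t)^{-d}$ is asymptotically $-T|A|/\delta$. The quantum coefficient is $-TC_\delta/\delta^2$. Their ratio $C_\delta/(\delta|A|)$ diverges in every dimension, by (D6) for $d\le2$ and because $C_0>0$ for $d\ge3$.

In a critical bath, $f(\epsilon)\sim T/\epsilon$ gives

$$
\Delta n_{\rm cl}\sim-\frac{4T}{(4\pi)^d}\,t^{2-d}\int_A\frac{d^dy}{|x-y|^2}.
$$

The exponent agrees with Eq. (9). The classical amplitude depends on position, whereas the quantum amplitude is uniform and set by the capacity.

In a condensed bath $\Delta n_{\rm cl}\to-n_0$, so the classical gas does not return to equilibrium at all.
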